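# Sharp Limits on the Pinhole Current Concealed in the Differential Conductance of a Tunnel Junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Rabson found numerically that a tunnel junction can fit Simmons's formula with up to 88% of its current flowing through a pinhole. We determine how much current can be concealed in general. Bounding the Joule heating in pinholes of any shape, we find the pinhole fraction below which the conductance must curve upward. This fraction tends to 100% as the temperature coefficient of the short decreases, and junctions below it also pass the temperature criterion. For the barrier of Zhang and Rabson, we exhibit a fit to within a third of a percent with 99% of the zero-bias current in the short. The residual of a fit does set a limit. If the curve rises by a small fraction $r$ and the relative residual is $\epsilon$, the largest concealed fraction is $1-1/(\kappa+48\epsilon/r^2)$, with $\kappa\approx1.3$ for that barrier. Three conductance readings at one temperature give a sharp lower bound on the share of elastic tunneling, without knowledge of the barrier's height, thickness, or roughness.

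## I. Introduction

Magnetic memories, field sensors, and superconducting circuits rely on insulating layers a few atoms thick, and a metallic pinhole through such a layer can spoil the device. Three of the Rowell criteria [1] are used to exclude pinholes when neither electrode superconducts. The resistance should grow exponentially with thickness, the differential conductance should curve upward with bias, and the zero-bias conductance should increase with temperature. Classical pinholes can imitate the first [2].

The second is usually applied by fitting to the formula of Simmons [3] or of Brinkman, Dynes, and Rowell [4]. Åkerman and collaborators identified shorts by Andreev reflection and found that shorted junctions fit as well as intact ones [5,6]. Zhang and Rabson [7] explained this with an electrothermal network. For one geometry, they obtained good fits with up to 88% of the current in the pinhole at 77 K, and 81% at 300 K. Later work showed that roughness also distorts the fitted parameters [8], and that the temperature criterion recommended in Refs. [5,6,9] can miss small pinholes [10]. We know of no general calculation of the largest fraction these tests can miss. Nor do we know of a bound on that fraction from a single normal-state curve when the barrier is unknown.

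We now supply both. The sign of the curvature and the temperature criterion, even taken together, impose no universal ceiling below 100%. The shape of the curve does impose one, which we find exactly.

The reason is that the conductance of an elastic barrier is a positive mixture of hyperbolic cosines of the bias. The smaller the tunneling share, the steeper these must be to produce the observed curvature, and the more the curve departs from a parabola. Heating in the short reduces the curvature. Provided its effect saturates with bias, it also adds to this departure, and so cannot disguise it.

The resulting test needs only one temperature and one contact configuration. It complements the method of rotating the four leads proposed in Ref. [11].

## II. Model and Computation

We treat the electrodes as equipotential reservoirs at temperature $T$, joined in parallel by a barrier and a short, so that $I=I_t+I_p$. Currents are averaged over polarity, $I(V)\to[I(V)-I(-V)]/2$, and $G=dI/dV$. We write

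$$g=G_t(0),\qquad p=G_p(0),\qquad f=\frac{p}{p+g},\qquad \gamma=\frac{G_t''(0)}{g}.$$

The pinhole fraction $f$ thus refers to zero bias. The Lorenz number is $L=\pi^2k^2/3e^2$. All numbers below are evaluations of closed formulas.

The barrier consists of patches with arbitrary profiles $U(z)$, distributed according to a positive measure $\nu$. Before averaging over polarity, the WKB current [12] is

$$I_t=\int d\nu\int_{-\infty}^{E_c}dE\,N(E)\,\big\{D[E+eV\xi]-D[E-eV(1-\xi)]\big\},\tag{1}$$

$$D[W]=\exp\Big(-\frac2\hbar\int\sqrt{2m\,[U(z)-W(z)]}\,dz\Big).$$

Here $N(E)=kT\ln(1+e^{-E/kT})$, and $\xi(z)\in[0,1]$ is the fraction of the bias dropped up to depth $z$. The cutoff $E_c$ omits thermionic emission. We stay in the direct-tunneling range $e|V|<\inf U-E_c$.

Every $V$ derivative of $-\sqrt{U-E-eV\xi}$ is nonnegative. The same is then true of $D[E+eV\xi]$, and of the first term of (1), on the whole half-line $eV<\inf U-E_c$. By Bernstein's theorem [13], such a function has the form $\int_0^\infty e^{aV}dm_+(a)$ with $m_+\ge0$. The second term is likewise $\int_0^\infty e^{-aV}dm_-(a)$. Averaging over polarity and setting $d\mu=a\,(dm_++dm_-)$ gives

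$$I_t(V)=\int\frac{\sinh aV}{a}\,d\mu(a),\qquad G_t(V)=\int\cosh(aV)\,d\mu(a),\qquad\int d\mu=g.\tag{2}$$

Stratton's law $I_t\propto\sinh aV$ [14] is the case of a single $a$. It is the limit of rectangular barriers of height $\phi$ and thickness $d$ as the opacity $s=2d\sqrt{2m\phi}/\hbar$ tends to infinity, with $a=es/4\phi$ fixed and the area adjusted to fix $g$. Indeed, $e^sD[E+eV\xi]\to e^{2aE/e+aV}$ for $\xi=z/d$, and dominated convergence applies.

The WKB approximation is not essential to (2). Consider a three-dimensional tight-binding barrier $H$, with arbitrary site energies and nonpositive hopping elements, whose surface sites couple weakly and independently to wide-band electrodes. Then $N$ becomes the Fermi function, and $D$ becomes a positive combination of squared elements of $R=(H-E-eV\xi)^{-1}$. Below the spectrum of $H-eV\xi$, the elements of $R$ are nonnegative. So are those of $\partial_V^nR=n!\,e^nR(\xi R)^n$, and (2) follows as before.

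As the fitting function we take Simmons's formula [3] for area $A$. With $s_\pm=s\sqrt{1\pm eV/2\phi}$, we have $\partial_Vs_\pm=\pm as/s_\pm$. Its conductance $G_S$ and the derivatives of order $n=0,2,4$ are therefore

$$G_S^{(n)}(V)=\frac{Ae^2(as)^n}{8\pi hd^2}\sum_\pm s_\pm^{1-n}P_n(s_\pm)\,e^{-s_\pm},\tag{3}$$

$$P_0=1-\frac2s,\qquad P_2=1-\frac3s-\frac3{s^2},\qquad P_4=1-\frac{15}{s^2}-\frac{45}{s^3}-\frac{45}{s^4}.$$

We keep to $s\ge6$, where all three are positive. Since $as=2emd^2/\hbar^2$,

$$G_S(0)\,G_S''(0)=\Big(\frac{Ae^3m}{2\pi h\hbar^2}\Big)^2P_0P_2\,e^{-2s},\qquad\frac{G_S''(0)}{G_S(0)}=a^2\frac{P_2}{P_0}.\tag{4}$$

The first expression decreases with $s$, so the zero-bias value and curvature determine $s$, then $a$, and hence $\phi$ and $d$. The quartic term is described by

$$\kappa=\frac{G_S(0)\,G_S''''(0)}{G_S''(0)^2}=\frac{P_0P_4}{P_2^2}.$$

This exceeds 1, because $s^5(P_0P_4-P_2^2)=4s^4-18s^3-33s^2+36s+90>0$ for $s\ge6$.

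A diffusive short obeys the continuum form of the network equations of Ref. [7]. The potential $u$ and local temperature $\Theta$ satisfy

$$\nabla\cdot(\sigma\nabla u)=0,\qquad-\nabla\cdot(K\nabla\Theta)=q\equiv\sigma|\nabla u|^2.\tag{5}$$

The region contains any number of pinholes, together with the surrounding oxide (where $\sigma=0$) and the adjacent electrode metal. On the reservoirs, $u=\pm V/2$ and $\Theta=T$. Other surfaces are insulating, and heat from tunneling goes directly to the reservoirs. The maximum principle gives $\Theta\ge T$.

Both $\sigma=1/\rho$ and $K$ may depend on position and temperature. We assume only

$$K\ge L\sigma\Theta,\qquad 1\le\frac{\rho(\mathbf x,\Theta)}{\rho(\mathbf x,T)}\le1+\alpha(\Theta-T).$$

The first condition allows any lattice conduction on top of the Wiedemann–Franz value. The second defines the temperature coefficient $\alpha$.

To bound the heating in any steady state, set $w=L(\Theta^2-T^2)/2$ and $\psi=(V^2/4-u^2)/2$. Both vanish on the reservoirs, and $-\nabla\cdot(\sigma\nabla\psi)=q$. Let $X=\int qw$. Multiplying the heat equation and the equation for $\psi$ by $w$ and integrating gives

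$$X=\int\frac{K}{L\Theta}|\nabla w|^2\ge\int\sigma|\nabla w|^2,\qquad X=\int\sigma\nabla\psi\cdot\nabla w.$$

By the Cauchy–Schwarz inequality,

$$X\le\int\sigma|\nabla\psi|^2=\int\sigma\nabla u\cdot\nabla(u^3/3)=I_pV^3/12.$$

Since $\int q=I_pV$, the average weighted by Joule heat obeys

$$\langle\Theta^2\rangle\le T^2+V^2/6L.\tag{6}$$

Next we use $u$ as a trial potential in Dirichlet's principle for the unheated short:

$$pV^2\le\int\sigma(\mathbf x,T)|\nabla u|^2\le I_pV\,[1+\alpha\langle\Theta-T\rangle].$$

The same principle gives $I_p\le pV$, because heating lowers $\sigma$ everywhere. Hence, at every positive bias,

$$pV\ \ge\ I_p\ \ge\ \frac{pV}{1+\alpha\big(\sqrt{T^2+V^2/6L}-T\big)}\ \ge\ pV\Big(1-\frac{\alpha V^2}{12LT}\Big).\tag{7}$$

A pinhole of one metal with thermally insulated walls, which we call adiabatic, has the classical solution of Kohlrausch [15–17]. The variable $\tilde w=\int_T^\Theta\rho K\,d\Theta'$ satisfies the same boundary-value problem as $\psi$, so $\tilde w=\psi$. Writing $\sigma=\tilde\sigma(\tilde w)$, we see that $\int^u\tilde\sigma\,du$ is harmonic, and therefore

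$$I_p=\frac{p}{\tilde\sigma(0)}\int_{-V/2}^{V/2}\tilde\sigma\Big(\frac{V^2}8-\frac{u^2}2\Big)du.$$

Differentiating,

$$\frac{p-G_p(V)}{V^2}=-\frac{p}{4\tilde\sigma(0)}\int_0^1\tilde\sigma'\Big(\frac{V^2(1-v^2)}{8}\Big)dv.\tag{8}$$

We call a short *saturating* if the left side of (8) is nonnegative and nonincreasing for $V>0$. Ohmic shorts are saturating, and so are parallel combinations of saturating shorts. By (8), an adiabatic pinhole is saturating if $\tilde\sigma$ is convex and nonincreasing. For $K=L\sigma\Theta$, this holds whenever $\rho$ is an increasing concave function of $\Theta^2$, such as $\rho_0+\rho_1\Theta+\rho_2\Theta^2$ with $\rho_1,\rho_2\ge0$.

For $K=L\sigma\Theta$ and a resistivity linear in $\Theta$, we have $|\tilde\sigma'|\le\alpha\tilde\sigma(0)/L\Theta$, with equality at $\Theta=T$. In the integrand of (8), $\Theta\ge V\sqrt{1-v^2}/2\sqrt L$. Thus

$$G_p''(0)=-\frac{p\alpha}{2LT},\qquad0\le p-G_p(V)\le\frac{\pi p\alpha V}{4\sqrt L}.\tag{9}$$

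A pinhole smaller than the mean free path is ballistic, and (5) does not apply. To lowest order in backscattering by equilibrium phonons of energy $\omega$, its current is (Ref. [18], Eqs. 6 and 12, summed over modes)

$$I_p=G_0V-\int d\chi(\omega)\Big\{eV\coth\frac{\omega}{2kT}-\frac{Y(\omega+eV)-Y(\omega-eV)}2\Big\}.$$

Here $G_0$ is constant, $\chi\ge0$, and $Y(\omega)=\omega\coth(\omega/2kT)$. With $y=\omega/kT$, differentiation gives

$$-G_p''(0)=\frac{e^3}{(kT)^2}\int\frac{M_1\,d\chi}{(\cosh y-1)^2},\qquad-\frac{dp}{dT}=\frac eT\int\frac{M_2\,d\chi}{(\cosh y-1)^2},$$

$$M_1=y(2+\cosh y)-3\sinh y=\sum_{n\ge1}\frac{(2n-2)\,y^{2n+1}}{(2n+1)!},$$

$$M_2=y^2\sinh y-y(\cosh y-1)=\sum_{n\ge1}\frac{(4n^2-1)\,y^{2n+1}}{(2n+1)!}.$$

Comparing coefficients shows that $(2\pi^2/3)M_1\le M_2$ and $M_1\le y^2M_2/30$. Taking $\alpha=-d\ln p/dT$, we obtain

$$-\frac{\eta\,p\alpha}{2LT}\le G_p''(0)\le0,\qquad\eta=\min\Big(1,\frac{\pi^2y_{\max}^2}{45}\Big).\tag{10}$$

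By (7), diffusive shorts satisfy (10) with $\eta=1$.

## III. Results

We begin with the sign of the curvature. *Whatever the number, shape, composition, and cooling of the pinholes, $G''(0)>0$ whenever*

$$f<f_*=\frac{2LT\gamma}{2LT\gamma+\alpha}.\tag{11}$$

*No larger threshold holds for all shorts with the given $\alpha$.*

Indeed, (10) gives $G''(0)\ge g\gamma-p\alpha/2LT$, which is positive exactly when $f<f_*$. By (9), equality holds for an adiabatic Wiedemann–Franz pinhole of any shape with linear resistivity. For such pinholes, $f_*$ is the exact separatrix. For diffusive shorts the conclusion extends to finite bias, since (2) and (7) give

$$I(V)-G(0)V\ge\frac{V^3}{6}\Big(g\gamma-\frac{p\alpha}{2LT}\Big).$$

The temperature criterion does not expose these junctions. For a rectangular barrier with Simmons's approximation $\xi=\frac12$, the Sommerfeld expansion of (1) gives the usual $T^2$ law [14],

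$$I_t(V,T)=I_t(V,0)+2LT^2I_t''(V,0)+\cdots.$$

To this order $dg/dT=4LT\gamma g$. Since $dp/dT\ge-\alpha p$, the conductance increases with temperature whenever $p/g<4LT\gamma/\alpha$. This is twice the ratio allowed by (11), so *every junction with $f<f_*$ passes both criteria.*

For the adiabatic pinhole of (9), both thresholds are exact to this order, and the temperature criterion is the weaker test. It can be the stronger one when the short heats much less, as is consistent with the samples of Ref. [5].

The barrier of Ref. [7] has $d=2.0$ nm and $\phi=0.5$ eV. Following that work, we use the zero-temperature Simmons shape for it, with $s=14.49$, $\gamma=47.4\ \mathrm{V^{-2}}$, and $\kappa=1.30$. Equation (11) gives:

| $\alpha$ (K$^{-1}$) | $f_*$ at 77 K | $f_*$ at 300 K |
|---|---|---|
| $10^{-4}$ | 64% | 87% |
| $10^{-5}$ | 94.7% | 98.6% |
| $10^{-6}$ | 99.4% | 99.9% |

Small coefficients occur in strongly disordered metals, where $\alpha$ passes through zero near $150\ \mu\Omega\,$cm [19]. This is the resistivity adopted for pinholes in Ref. [10]. For clean bulk aluminum at 77 K, by contrast, $f_*$ is below 2%. The 88% of Ref. [7] belongs to a pinhole that warms by only about 9 K, far less than an adiabatic one, and we do not attempt to reproduce that number.

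Small ballistic contacts also have small $\alpha$. As an estimate, Wexler's formula [20] gives $\alpha\approx6\times10^{-5}\,\mathrm{K^{-1}}$ for aluminum orifices of radius 0.25 nm, and $\eta\approx0.55$ at 300 K. Equation (10) then allows positive curvature up to $f\approx95\%$, or about 90% of the current at 0.3 V.

The apparent barrier parameters follow from (4). For the adiabatic pinhole,

$$\frac{G''(0)}{G(0)}=\gamma\Big(1-\frac f{f_*}\Big),\qquad G(0)\,G''(0)=g^2\gamma\,\frac{1-f/f_*}{(1-f)^2}.$$

The fitted opacity therefore drifts only logarithmically. Apart from that drift,

$$\phi_{\rm eff}\approx\phi\,(1-f/f_*)^{-1/2},\qquad d_{\rm eff}\approx d\,(1-f/f_*)^{1/4}.\tag{12}$$

These laws account for the rising height and falling thickness seen in Ref. [7].

For an explicit fit, take the same barrier at 77 K, with the adiabatic short of (9), $\alpha=10^{-6}\,\mathrm{K^{-1}}$, and $f=99\%$. This junction passes both criteria, and the short still carries 98% of the current at 0.3 V. Set $g=1$ and $t=(V/0.3\,\mathrm V)^2$. Equation (3) gives:

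| $t$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $G_t$ | 1 | 1.599 | 2.345 | 3.267 | 4.398 |

Since $G_t''''>0$, the function $G_t$ is convex in $t$, and its gap below the chord $1+3.398\,t$ is concave. The three interior gaps are 0.251, 0.354, and 0.281. By concavity, the gap is less than 0.46 everywhere. By (9), heating lowers $G$ by at most 0.15.

Now choose the Simmons curve with the same zero-bias value and curvature as the parabola $99.68+3.398\,t$. Equation (4) gives $s_{\rm eff}=11.9$, so that

$$\phi_{\rm eff}=3.2\ \mathrm{eV},\qquad d_{\rm eff}=0.65\ \mathrm{nm},$$

plausible values for alumina. This curve exceeds the parabola by between 0 and 0.03. Adding the three deviations, we find $|G-G_S|\le0.32$ throughout $|V|\le0.3$ V. The fit is thus within a third of a percent of $G(0)$, on a curve that rises by about 3.3%.

We turn to upper bounds on $f$, which hold for every barrier obeying (2). The first assumes only that $I_p\ge0$ and $G_p''(0)\le0$, and so covers all the shorts of Sec. II. *If $C=G''(0)>0$, then at any positive bias in the direct-tunneling range*

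$$(1-f)\,G(0)\ge\frac{CV^2}{y_+^2},\qquad\text{where $y_+$ is the larger root of}\quad\frac{\sinh y}{y^3}=\frac{I(V)}{CV^3}.\tag{13}$$

To see this, note that $\int a^2d\mu\ge C$, and that $\sinh(aV)/aV$ is increasing and convex in $a^2$. With $y=V\sqrt{C/g}$, Jensen's inequality gives

$$I(V)\ge I_t(V)\ge gV\,\frac{\sinh y}{y}=CV^3\,\frac{\sinh y}{y^3}.$$

The function $\sinh y/y^3$ has a single minimum, so $y\le y_+$, which is (13). Equality is approached by an opaque barrier with a short that is Ohmic near zero bias but carries negligible current at $V$.

For saturating shorts there is a bound from three conductance readings. Choose biases $V_1$ and $V_2=\lambda V_1$ with $\lambda>1$, and define

$$\Delta_i=G(V_i)-G(0),\qquad Q=\Delta_2-\lambda^2\Delta_1,$$

$$\Psi(x)=\cosh[\lambda\,\mathrm{arccosh}(1+x)]-1-\lambda^2x.$$

*If the short is saturating and $\Delta_1>0$, then*

$$(1-f)\,G(0)\ge\frac{\Delta_1}{x_*},\qquad\text{where}\quad\frac{\Psi(x_*)}{x_*}=\frac Q{\Delta_1}.\tag{14}$$

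*No better bound follows from the three readings.*

With $1+x=\cosh\tau$, the derivative $\Psi'=\lambda\sinh\lambda\tau/\sinh\tau-\lambda^2$ increases from zero without limit. Hence $\Psi$ is increasing and convex, and $\Psi(x)/x$ increases from 0 to $\infty$. Saturation says that the short contributes a nonpositive amount to $\Delta_1$ and a nonnegative amount to $Q$. Equation (2) and Jensen's inequality then give

$$Q\ \ge\ \int\Psi(\cosh aV_1-1)\,d\mu\ \ge\ g\,\Psi\Big(\frac{G_t(V_1)-g}{g}\Big)\ \ge\ g\,\Psi\Big(\frac{\Delta_1}g\Big).$$

Therefore $\Delta_1/g\le x_*$, proving (14).

For sharpness, take $g=\Delta_1/x_*$ and $\cosh aV_1=1+x_*$. The curve $G(0)-g+g\cosh aV$ reproduces all three readings, and it is a limit of opaque barriers with Ohmic shorts. The argument is of the classical moment-problem type [21], made available here by (2) and (8).

For $\lambda=2$ we have $\Psi=2x^2$, and the test takes the simple form

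$$1-f\ \ge\ \frac{2\,[G(V)-G(0)]^2}{G(0)\,[G(2V)-4G(V)+3G(0)]}.\tag{15}$$

If each reading is uncertain by $\delta<\Delta_1/2$, one replaces $\Delta_1$ by $\Delta_1-2\delta$, $Q$ by $Q+8\delta$, and the prefactor $G(0)$ by $G(0)+\delta$.

Suppose, for example, that the measured curve is the one tabulated above. Then (15) with $V=0.15$ V certifies that at least 71% of the current tunnels, or 61% if $\delta$ is 1% of $G(0)$. Without assuming saturation, (13) at 0.3 V still certifies 23%.

We can now say exactly how much a good fit can conceal. Fix a Simmons curve and a window $|V|\le V_m$, over which it rises by $r=G_S(V_m)/G_S(0)-1$. Consider all barriers (1), of any area, with saturating shorts, such that $|G-G_S|\le\epsilon\,G_S(0)$ in the window. Let $f_{\max}$ be the supremum of their pinhole fractions. *As $r\to0$ with $\epsilon/r^2>0$ fixed,*

$$f_{\max}\ \longrightarrow\ 1-\frac1{\kappa+48\,\epsilon/r^2}.\tag{16}$$

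To prove this, set $G_S(0)=1$, $c=\epsilon/r^2$, and $t=V^2/V_m^2$, so that

$$G_S=1+rt+\frac{\kappa r^2}6(t^2-t)+O(r^3).$$

Apply (14) with $V_2=V_m$ and $\lambda=\sqrt2$. Any admissible junction has

$$\Delta_1=\frac r2+O(r^2),\qquad Q\le\Big(\frac\kappa{12}+4c\Big)r^2+O(r^3).$$

Thus $x_*\to0$, where $\Psi(x)\sim x^2/3$, and

$$g\ge\frac{\Delta_1^2}{3Q}\,[1+o(1)]\ge\frac{1+o(1)}{\kappa+48c}.$$

Since $G(0)\to1$, this is the upper bound on $f_{\max}$.

Conversely, choose $0<c'<c$ and $g=1/(\kappa+48c')$, which is less than 1. Let $G=p+g\cosh aV$, with $p+g=1+c'r^2$ and $g(\cosh aV_m-1)=r$. Then

$$G-G_S=c'r^2\,(8t^2-8t+1)+O(r^3).$$

The polynomial has modulus at most 1 for $0\le t\le1$, so $|G-G_S|<\epsilon$ for small $r$. The inequality survives when $g\cosh aV$ is replaced by a sufficiently opaque barrier. Letting $c'\to c$ proves (16).

The figure of merit for a fit is therefore $\epsilon/r^2$, and not $\epsilon$ alone. In the limit (16), with $\kappa=1.3$, concealing 88% of the current requires $\epsilon\approx0.15\,r^2$, and concealing 99% requires $\epsilon\approx2\,r^2$.

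The bounds (13)–(16) are one-sided: a junction that fails to be certified need not contain a pinhole. They assume negligible electrode resistance. They do not cover inelastic tunneling, hopping, or shorts whose conductance rises on heating. Saturation can fail for a clean metal well below its Debye temperature or for an inhomogeneous pinhole, and (13) should then be used.

Within these limits, upward curvature and insulating temperature dependence are compatible with a nearly complete short, while three points on the same conductance curve bound the current that the short can carry.
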